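\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Kochen's theorem in arbitrarily many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kochen's theorem is the $p$-adic counterpart of Artin's solution to
Hilbert's 17th problem. For a rational function of degree $d$ over a
number field or over $\Q_p$, we bound the size of Kochen's formula, and
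the degrees of the functions occurring in it, in terms of $p$ and $d$
alone. For sums of squares, neither bound can be made independent of the
number of variables. This settles the bounded-degree case of a question
of Anscombe, Dittmann and Fehm.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Fix a prime $p$, and let $K$ be a field of characteristic zero. A
\dfn{$p$-valuation ring} of $K$ is a valuation ring $\cO$ with maximal
ideal $p\cO$ and residue field $\F_p$. Write $R_p(K)$ for the
intersection of all these rings, with $R_p(K)=K$ if there are none. The
values of the Kochen operator
\[
\gamma(y)=\frac1p\cdot\frac{y^p-y}{(y^p-y)^2-1}
\]
lie in $R_p(K)$, much as squares are nonnegative in every ordering. A
\dfn{Kochen formula of size $N$} for an element $f$ of $K$ is an identity
\[
f=\frac{P\bigl(\gamma(y_1),\ldots,\gamma(y_N)\bigr)}
{1+p\,Q\bigl(\gamma(y_1),\ldots,\gamma(y_N)\bigr)}.
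\]
Here the \dfn{arguments} $y_j$ belong to $K$, no denominator is zero, and
$P$ and $Q$ are integer polynomials whose degrees and coefficients are at
most $N$ in absolute value. Kochen \cite{K} and Roquette \cite{Ro} showed
that $f$ has such a formula precisely when it lies in $R_p(K)$. For a
rational function over $\Q$, this condition says that all of its values
at $p$-adic points lie in $\Z_p$. We study how the formula depends on the
number of variables.

\medskip

In the real case there is a genuine dependence, and it appears in very
low degree. Cassels \cite{C} proved that the quadratic polynomial
$1+X_1^2+\cdots+X_n^2$ is not a sum of $n$ squares of rational functions.
Blekherman, Gouveia and Pfeiffer \cite{BGP} found nonnegative quartics
for which the degrees of the denominators in Artin's theorem must grow
with $n$. It is also NP-hard to decide whether a quartic is nonnegative
\cite{MK}.

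On the $p$-adic side, Anscombe, Dittmann and Fehm \cite{ADF} introduced
the $p$-Pythagoras number $\pi_p(K)$. It is finite exactly when the
elements of $R_p(K)$ have Kochen formulas of bounded size. They proved
that it is bounded on the class of number fields. They also asked whether
\[
\pi_p\bigl(\Q(X_1,X_2,\ldots)\bigr)=\infty
\]
\cite[Question~2.6]{ADF}; the real version of this statement follows from
Cassels's quadratics. We will see that no sequence of functions of bounded
degree can play the part of those quadratics.

\medskip

It costs nothing to work on a hypersurface. If $h$ is an irreducible
polynomial in $F[X_1,\ldots,X_n]$, let $F(h)$ be the fraction field of
$F[X_1,\ldots,X_n]/(h)$. An element of $F(h)$ \dfn{has degree at most
$d$} if it can be written as $a/b$, where $a$ and $b$ are polynomials of
degree at most $d$ and $h\nmid b$. Taking $h=X_n$ gives the rational
function fields.

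The argument has four steps.
\begin{enumerate}[(1)]
\item Given $h$, $a$ and $b$ of degree at most $d$, we write all three as
polynomials in boundedly many forms $g_1,\ldots,g_r$, whose common zero
locus is singular only in very large codimension. This uses the work of
Ananyan and Hochster \cite{AH} on Stillman's conjecture, in the version of
Erman, Sam and Snowden \cite{ESS}.
\item Brauer's theorem on $p$-adic forms then provides a smooth point on
every fiber of $(g_1,\ldots,g_r)$, over every $p$-adically closed field.
This is the step that fails over $\R$.
\item It follows that every $p$-valuation ring of the subfield $L$ of
$F(h)$ generated by the $g_j$ extends to $F(h)$. So if $a/b$ lies in
$R_p(F(h))$, then it already lies in $R_p(L)$.
\item The field $L$ is given by one equation of bounded degree in
boundedly many variables. For such fields a compactness argument bounds
the Kochen formulas. Over number fields this uses the main theorem of
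\cite{ADF}.
\end{enumerate}

The first two steps use known techniques. The procedure in (1) goes back
to Schmidt \cite{S}. The conclusion of (2) is essentially contained in the
theorem of Bik, Draisma and Snowden \cite{BDS} on the density of rational
points, and we give a short direct proof of the form we need. What we add
is the passage to valuations and its consequences for Kochen's theorem.

\begin{thm}
\label{thm:main}
For every prime $p$ and every $d\geq1$ there is an integer $N=N(p,d)$ with
the following property. Let $F$ be a number field or $\Q_p$, let $n$ be
arbitrary, and let $h\in F[X_1,\ldots,X_n]$ be irreducible of degree at
most $d$. Then every element of $R_p(F(h))$ of degree at most $d$ has a
Kochen formula of size $N$ whose arguments have degree at most $N$.
\end{thm}

The method also shows that the hardness result for quartics has no
$p$-adic counterpart in any fixed degree, unless $\mathrm{P}=\mathrm{NP}$.

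\begin{thm}
\label{thm:test}
For every $d\geq1$ there is an integer $C=C(d)$, independent of $p$, with
the following property. Let $F$ be $\Q$ or $\Q_p$, and let $a$ and
$b\neq0$ be polynomials in $F[X_1,\ldots,X_n]$ of degree at most $d$. Then
$a/b$ has a Kochen formula in $F(X_1,\ldots,X_n)$ if and only if
$a(x)/b(x)\in\Z_p$ for all $x\in\Q_p^n$ that satisfy $b(x)\neq0$ and have
at most $C$ nonzero coordinates. For $F=\Q$ and fixed $p$ and $d$, this
can be decided in polynomial time.
\end{thm}

Here is a simple illustration. Let $p$ be odd, let $\epsilon$ be a
quadratic nonresidue modulo $p$, and let $g_1$ and $g_2$ be general
quadratic forms in many variables. The quartic function
\[
f=\frac{g_1g_2}{g_1^2-\epsilon g_2^2}
\]
takes values in $\Z_p$, and no linear change of coordinates removes a
variable from it. However, its integrality comes from the function
$Y_1Y_2/(Y_1^2-\epsilon Y_2^2)$ of two variables. Theorem
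\ref{thm:descent} says that integrality always has an explanation of this
kind. Compare the real function $g=X_1^2+\cdots+X_n^2$, which is totally
positive in $\R(X_1,\ldots,X_n)$ but not in $\R(g)$.

\begin{remark}
We do not answer the question of \cite{ADF} in full, because our bound
depends on $d$. For instance, the sum $\gamma(X_1)+\cdots+\gamma(X_n)$ has
degree $2pn$, and we do not know whether these sums have Kochen formulas
of bounded size. The proof also gives no explicit value for $N(p,d)$. Some
dependence on $p$ is unavoidable, already for constants
\cite[Sec.~2.3]{ADF}.
\end{remark}

\subsection{Organization}
Section \ref{sec:background} collects the facts about $p$-valuations that
we use. In Section \ref{sec:main} we state three propositions and deduce
both theorems from them. Section \ref{sec:plan} lists the outside results
behind the first two of these propositions, and Sections
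\ref{sec:strength}--\ref{sec:fixed} contain the three proofs.

\section{Kochen formulas and $p$-adic points}
\label{sec:background}

This section is background. Our reference for formally $p$-adic fields is
\cite{PR}; the valuations considered here are those of $p$-rank one. All
fields have characteristic zero.

\begin{thm}[Kochen, Roquette]
\label{thm:kochen}
An element of a field $K$ has a Kochen formula if and only if it lies in
$R_p(K)$.
\end{thm}

See \cite[Sec.~6]{PR} or \cite[Sec.~2.1]{ADF}. The latter allows
coefficients in $\Z_{(p)}$. These can be made integral by multiplying the
numerator and denominator by an integer congruent to $1$ modulo $p$.

A field with a $p$-valuation ring is \dfn{$p$-adically closed} if the ring
does not extend to a $p$-valuation ring of any proper algebraic extension.
We need the following standard facts \cite[Secs.~3 and 5]{PR}.
\begin{enumerate}[(P1)]
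\item Every $p$-valuation ring extends to a $p$-adically closed algebraic
extension, called a \dfn{$p$-adic closure}.
\item A relatively algebraically closed subfield of a $p$-adically closed
field is $p$-adically closed, and it is an elementary substructure in the
language of valued fields.
\item The $p$-adically closed fields are exactly the valued fields
elementarily equivalent to $\Q_p$.
\end{enumerate}

\begin{lemma}
\label{lem:unique}
Let $k$ be $p$-adically closed, with valuation ring $\cO$. If a finite
extension $E$ of $k$ has a $p$-valuation ring $\cO'$, then $E=k$ and
$\cO'=\cO$.
\end{lemma}

\begin{proof}
Hensel's lemma gives $\gamma(\Q_p)=\Z_p$, so $\gamma(k)=\cO$ by (P3). Hence
$\cO'\cap k$ contains $\cO$. Any larger subring of $k$ contains $1/p$, so
$\cO'\cap k=\cO$. Now $E=k$ by the definition of a $p$-adically closed
field.
\end{proof}

\begin{lemma}
\label{lem:series}
Let $\cO$ be a $p$-valuation ring of a field $E$. Then
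$\Frac E[[t_1,\ldots,t_e]]$ has a $p$-valuation ring that contains a power
series if and only if the constant term of the series lies in $\cO$.
\end{lemma}

\begin{proof}
The field $E((t_1))\cdots((t_e))$ has a valuation with residue field $E$,
for which the residue of a power series is its constant term. Let $\cO'$
be the preimage of $\cO$ under the residue map. This is a valuation ring
with residue field $\F_p$. The kernel of the residue map is a $\Q$-vector
space, so the maximal ideal of $\cO'$ is $p\cO'$. Intersect $\cO'$ with
$\Frac E[[t_1,\ldots,t_e]]$.
\end{proof}

By a \dfn{smooth zero} of a polynomial we mean a zero at which some first
partial derivative is nonzero.

\begin{lemma}
\label{lem:points}
Let $h\in F[X_1,\ldots,X_n]$ be irreducible, and let $f=a/b$ be an element
of $F(h)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $f\notin R_p(F(h))$.
\item There are a finite extension $E$ of $F$ and a smooth zero $x\in E^n$
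of $h$ such that $b(x)\neq0$ and $a(x)/b(x)\notin R_p(E)$.
\item The same holds for some extension $E$ of $F$, not necessarily finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i). Choose a $p$-valuation ring of $F(h)$ that does not contain
$f$, and let $k$ be a $p$-adic closure. The images of $X_1,\ldots,X_n$ in
$k$ form a smooth zero of $h$ at which $b$ is nonzero and $a/b$ has
negative valuation. By (P2) there is a point $x$ with the same properties
whose coordinates are algebraic over $F$. This gives (ii), with $E=F(x)$.

Clearly (ii) implies (iii). Assume (iii), and number the variables so that
$\partial h/\partial X_n$ is nonzero at $x$. The formal implicit function
theorem gives a homomorphism
\[
F[X_1,\ldots,X_n]\longrightarrow E[[t_1,\ldots,t_{n-1}]]
\]
that kills $h$, sends $X_i$ to $x_i+t_i$ for $i<n$, and sends $X_n$ to a
series with constant term $x_n$. Its image has transcendence degree at
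least $n-1$ over $F$, so its kernel is $(h)$. Thus $F(h)$ embeds in the
fraction field of the target, and $f$ becomes a power series with constant
term $a(x)/b(x)$. Lemma \ref{lem:series} now gives (i).
\end{proof}

\begin{cor}
\label{cor:values}
Let $F$ be $\Q$ or $\Q_p$. A rational function $a/b$ lies in
$R_p(F(X_1,\ldots,X_n))$ if and only if $a(x)/b(x)\in\Z_p$ for all
$x\in\Q_p^n$ with $b(x)\neq0$.
\end{cor}

\begin{proof}
A finite extension of $F$ equipped with a $p$-valuation ring embeds in
$\Q_p$ as a valued field. For $F=\Q$ one takes the completion, and for
$F=\Q_p$ one uses Lemma \ref{lem:unique}. Now apply Lemma \ref{lem:points}
with $h=X_{n+1}$.
\end{proof}

Finally, we record the main theorem of \cite{ADF} in the form that we will
use.

\begin{thm}[Anscombe--Dittmann--Fehm]
\label{thm:ADF}
There is an existential formula $\phi_p(T)$ in the language of rings that
defines a subset of $R_p(E)$ in every field $E$ of characteristic zero,
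and defines all of $R_p(E)$ when $E$ is a number field.
\end{thm}

In the notation of \cite{ADF}, one takes a formula for the diophantine
family $R_{p,N_p}$, where $N_p$ is the bound of \cite[Thm.~1.2]{ADF}.

\section{The main results}
\label{sec:main}

We first describe the systems of forms that will serve as new variables.
The two theorems are then proved, assuming three propositions.

\subsection{Regular systems of forms}
A \dfn{form} is a homogeneous polynomial of positive degree. Let
$X=(X_1,\ldots,X_n)$, and let $U^{(1)},\ldots,U^{(m)}$ be further
$n$-tuples of variables. For a form $G(X)$ and $1\leq l\leq m$, put
\[
D_lG=\sum_{i=1}^n U^{(l)}_i\,\frac{\partial G}{\partial X_i}(X).
\]
This is a form of the same degree as $G$.

\begin{defn}
\label{defn:regular}
A system of forms $g=(g_1,\ldots,g_r)$ in $F[X]$ is \dfn{$m$-regular} if
the $r(m+1)$ forms
\[
g_j\quad(1\leq j\leq r),\qquad D_lg_j\quad(1\leq j\leq r,\ 1\leq l\leq m)
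\]
are a regular sequence in $F[X,U^{(1)},\ldots,U^{(m)}]$.
\end{defn}

Recall that $q$ forms are a regular sequence exactly when their common zero
locus over an algebraic closure has codimension $q$. In particular,
$m$-regularity is unaffected by extending the field.

The first proposition produces regular systems. It is proved in Section
\ref{sec:strength}.

\begin{prop}
\label{prop:regularize}
Let $s,d\geq1$, and let $m\colon\N\to\N$ be any function. There are
integers $r_0$ and $C$, depending only on these data, with the following
property. Given at most $s$ forms of degree at most $d$ in
$F[X_1,\ldots,X_n]$, there is a system $g=(g_1,\ldots,g_r)$ of forms of
degree at most $d$, with $r\leq r_0$, such that:
\begin{enumerate}[(a)]
\item the given forms lie in $F[g_1,\ldots,g_r]$;
\item $g$ is $m(r)$-regular;
\item the restriction of $g$ to some coordinate subspace of dimension at
most $C$ is also $m(r)$-regular.
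\end{enumerate}
\end{prop}

The second says that the members of a regular system take $p$-adic values
independently of one another. It is proved in Section \ref{sec:fibers}.

\begin{prop}
\label{prop:onto}
For all $r,d\geq1$ there is an integer $v(r,d)$, independent of $p$, with
the following property. Let $k$ be $p$-adically closed, and let $g$ be a
$v(r,d)$-regular system of $r$ forms of degree at most $d$ in
$k[X_1,\ldots,X_n]$. Then for every $y\in k^r$ there is an $x\in k^n$ such
that $g(x)=y$ and the Jacobian matrix of $g$ has rank $r$ at $x$.
\end{prop}

The third is Theorem \ref{thm:main} with a bound that may depend on the
number of variables. It is proved in Section \ref{sec:fixed}.

\begin{prop}
\label{prop:fixed}
For all $r,d\geq1$ there is an integer $M=M(p,r,d)$ with the following
property. Let $F$ be a number field or $\Q_p$, and let
$H\in F[Y_1,\ldots,Y_r]$ be irreducible of degree at most $d$. Then every
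element of $R_p(F(H))$ of degree at most $d$ has a Kochen formula of size
$M$ whose arguments have degree at most $M$.
\end{prop}

\subsection{Descent to a small subfield}
The next theorem holds over any field of characteristic zero, and the
subfield that it produces works for all primes at once.

\begin{thm}
\label{thm:descent}
For every $d\geq1$ there is an integer $r_0(d)$ with the following
property. Let $h,a,b\in F[X_1,\ldots,X_n]$ have degree at most $d$, with
$h$ irreducible and $h\nmid b$. Then there are forms $g_1,\ldots,g_r$ in
$F[X]$ and polynomials $H,A,B$ in $F[Y_1,\ldots,Y_r]$, all of degree at
most $d$, such that $r\leq r_0(d)$ and:
\begin{enumerate}[(a)]
\item $h=H(g)$, $a=A(g)$ and $b=B(g)$;
\item $H$ is irreducible, and $Y_j\mapsto g_j$ defines an embedding of
$L=F(H)$ in $K=F(h)$;
\item for every prime $p$, every $p$-valuation ring of $L$ extends to a
$p$-valuation ring of $K$.
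\end{enumerate}
In particular, $R_p(K)\cap L=R_p(L)$ for every $p$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:regularize} to the homogeneous components of
positive degree of $h$, $a$ and $b$, with $s=3d$ and $m(r)=v(r,d)$. We
obtain a $v(r,d)$-regular system $g$ with $r$ bounded in terms of $d$. A
component of degree $e$ is a polynomial in the $g_j$ of weighted degree
$e$, and therefore of ordinary degree at most $e$. Adding the components
gives $H$, $A$ and $B$ as in (a).

The forms $g_1,\ldots,g_r$ are a regular sequence. So they are
algebraically independent, and $F[X]$ is a free module over $F[g]$. By the
first property, a factorization of $H$ into nonconstant polynomials would
give such a factorization of $h$. By the second,
$hF[X]\cap F[g]=hF[g]$. This proves (b).

For (c), fix a $p$-valuation ring of $L$ and let $k$ be a $p$-adic
closure. Let $y\in k^r$ be the image of $(Y_1,\ldots,Y_r)$. Proposition
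\ref{prop:onto} gives an $x\in k^n$ with $g(x)=y$ at which the Jacobian
has rank $r$. Number the variables so that the last $r$ columns of the
Jacobian are independent. By the formal implicit function theorem there is
a homomorphism
\[
\theta\colon F[X]\longrightarrow k[[t_1,\ldots,t_{n-r}]]
\]
with $\theta(X_i)=x_i+t_i$ for $i\leq n-r$ and $\theta(g_j)=y_j$ for all
$j$.

We have $\theta(h)=H(y)=0$. The $y_j$ generate $L$, which has transcendence
degree $r-1$ over $F$, and the elements $x_i+t_i$ are algebraically
independent over $k$. So the image of $\theta$ has transcendence degree at
least $n-1$, and the kernel of $\theta$ is $(h)$. Thus $\theta$ embeds $K$
in $\Frac k[[t_1,\ldots,t_{n-r}]]$, and this embedding restricts to the
given inclusion of $L$ in $k$. Lemma \ref{lem:series} provides the required
extension.

Finally, a $p$-valuation ring of $K$ restricts to one of $L$, and by (c)
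all $p$-valuation rings of $L$ arise in this way. Hence
$R_p(K)\cap L=R_p(L)$.
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f=a/b$ lie in $R_p(F(h))$, where $a$ and $b$ have degree at most $d$.
In the notation of Theorem \ref{thm:descent}, $f$ is the element $A/B$ of
$L=F(H)$, and it lies in $R_p(L)$. Proposition \ref{prop:fixed} gives a
Kochen formula for it in $L$, with size and degrees at most $M(p,r,d)$.
Substituting $g_j$ for $Y_j$ gives a formula in $F(h)$ of the same size,
with degrees at most $d\,M(p,r,d)$. So we may take
\[
N(p,d)=d\cdot\max_{r\leq r_0(d)}M(p,r,d).\qedhere
\]
\end{proof}

A field has no $p$-valuation ring exactly when $1/p$ has a Kochen formula.
The least size of such a formula is thus a $p$-adic version of the level
of a nonreal field. The function fields of the real quadrics
$1+X_1^2+\cdots+X_n^2=0$ have unbounded level \cite{Pf}. No family of
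$p$-adic hypersurfaces of bounded degree behaves in this way.

\begin{cor}
\label{cor:level}
Let $F$ be $\Q$ or $\Q_p$, and let $h$ be an irreducible polynomial over
$F$ of degree at most $d$, in any number of variables. If $h$ has no smooth
zero over $\Q_p$, then $1/p$ has a Kochen formula of size $N(p,d)$ in
$F(h)$.
\end{cor}

\begin{proof}
As in the proof of Corollary \ref{cor:values}, a finite extension of $F$
with a $p$-valuation ring embeds in $\Q_p$. So condition (ii) of Lemma
\ref{lem:points} fails for $f=1/p$. Therefore $1/p$ lies in $R_p(F(h))$,
and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
We may assume that $a$ and $b$ are not both constant. Apply Proposition
\ref{prop:regularize} to their homogeneous components of positive degree,
with $s=2d$ and $m(r)=v(r,d)$. The resulting constant $C$ depends only on
$d$. Let $W\subseteq\Q_p^n$ be the coordinate subspace from part (c) of
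that proposition.

By Proposition \ref{prop:onto}, $g$ maps $W$ onto $\Q_p^r$. So for every
$x\in\Q_p^n$ there is an $x'\in W$ with $g(x')=g(x)$, and then
$a(x')=a(x)$ and $b(x')=b(x)$. The first assertion now follows from
Theorem \ref{thm:kochen} and Corollary \ref{cor:values}.

For the second, we may assume $n\geq C$, and we examine each of the
$\binom nC$ coordinate subspaces of dimension $C$. The condition to be
checked on a subspace is one fixed first-order formula over $\Q_p$,
evaluated at the vector $c$ of coefficients of the restrictions of $a$ and
$b$. By Macintyre's theorem \cite{M}, this formula is equivalent to a fixed
Boolean combination of conditions of the form ``$G(c)=0$'' and ``$G(c)$ is
an $e$th power in $\Q_p$'', where $G$ is an integer polynomial. Whether a
nonzero rational number is an $e$th power in $\Q_p$ depends only on its
valuation modulo $e$ and on its unit part modulo a fixed power of $p$. So
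each condition can be checked in polynomial time.
\end{proof}

\section{Tools for the remaining sections}
\label{sec:plan}

It remains to prove Propositions \ref{prop:regularize}, \ref{prop:onto} and
\ref{prop:fixed}. Each of the first two rests on one theorem about forms.

\begin{defn}
\label{defn:strength}
The \dfn{strength} of a form $G\in F[X]$ is the least $s\geq0$ such that
$G$ is a sum of $s$ products of two forms in $F[X]$. A nonzero linear form
has infinite strength. The \dfn{collective strength} of a list of forms is
the least strength of a nontrivial $F$-linear combination of members of the
list having the same degree.
\end{defn}

The following theorem is due to Ananyan and Hochster \cite{AH} over
algebraically closed fields. The version for infinite perfect fields, in
which strength is measured over the field itself, is proved in
\cite[Sec.~4]{ESS}.

\begin{thm}[Ananyan--Hochster, Erman--Sam--Snowden]
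\label{thm:AH}
For all $q,d\geq1$ there is an integer $\alpha(q,d)\geq1$ such that, over
any field of characteristic zero and in any number of variables, $q$ forms
of degree at most $d$ and collective strength at least $\alpha(q,d)$ are a
regular sequence.
\end{thm}

The second theorem is Brauer's \cite{B}, with a bound that is uniform
in $p$.

\begin{thm}[Brauer, Wooley]
\label{thm:brauer}
For all $r,d\geq1$ there is an integer $v(r,d)$ such that, for every prime
$p$, any $r$ forms over $\Q_p$ of degree at most $d$ in more than $v(r,d)$
variables have a common nonzero zero over $\Q_p$.
\end{thm}

For forms that all have degree $e$, Wooley \cite{W} gives the bound
$(re^2)^{2^{e-1}}$. The general case follows by raising the forms to powers
of common degree $e=d!$. This $v(r,d)$ is the constant in Proposition
\ref{prop:onto}.

The remaining sections go as follows.
\begin{enumerate}[(1)]
\item Section \ref{sec:strength} shows that large collective strength
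implies $m$-regularity, and deduces Proposition \ref{prop:regularize}.
\item Section \ref{sec:fibers} bounds the singular locus of a regular
system, and combines this with Theorem \ref{thm:brauer} to prove
Proposition \ref{prop:onto}.
\item Section \ref{sec:fixed} proves Proposition \ref{prop:fixed} by means
of an ultraproduct. It uses only Section \ref{sec:background}.
\end{enumerate}

\section{Strength and regular systems}
\label{sec:strength}

We begin with the regularization procedure of \cite{S} and \cite{AH}.

\begin{lemma}
\label{lem:schmidt}
Let $s,d\geq1$, and let $S\colon\N\to\N$ be any function. There is an $r_0$
such that any list of at most $s$ forms of degree at most $d$ in $F[X]$
lies in a subalgebra $F[g_1,\ldots,g_r]$, where $r\leq r_0$ and the $g_j$
are forms of degree at most $d$ with collective strength at least $S(r)$.
\end{lemma}

\begin{proof}
Let the type of a list be $(s_d,\ldots,s_1)$, where $s_e$ is the number of
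members of degree $e$. Types are well ordered lexicographically. We show by
induction that there is a bound $r_0$ for each type. This suffices, since
there are finitely many types of lists of length at most $s$.

Consider a list of length $r$. If its collective strength is at least
$S(r)$, there is nothing to do. Otherwise some nontrivial combination of
members of one degree $e$ is a sum of fewer than $S(r)$ products of forms
of smaller degree. Remove a member that occurs in this combination, and add
the factors of these products to the list. The subalgebra generated by the
new list contains the old list. The new type is smaller than the old one,
and it belongs to a finite set determined by the old type and $S$. The
induction hypothesis applies to each type in this finite set.
\end{proof}

\begin{lemma}
\label{lem:euler}
Suppose that $g_1,\ldots,g_r$ have degree at most $d$ and collective
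strength at least $\alpha(r(m+1),d)$. Then $g$ is $m$-regular.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:AH}, it is enough to show that adding the forms
$D_lg_j$ to the list does not lower its collective strength. Consider a
nontrivial combination
\[
G=\sum_j\lambda_jg_j+\sum_{j,l}\mu_{lj}D_lg_j,
\]
where $j$ runs over the indices for which $g_j$ has a given degree $e$.
For $\tau\in F^m$, substitute $U^{(l)}=\tau_lX$. By Euler's identity, $G$
becomes
\[
\sum_j\Bigl(\lambda_j+e\sum_l\tau_l\mu_{lj}\Bigr)g_j.
\]
Since $F$ has characteristic zero, this combination is nontrivial for a
suitable $\tau$. A linear substitution cannot increase strength. So the
strength of $G$ is at least the collective strength of $g$.
\end{proof}

The next lemma gives the coordinate subspace. For related statements about
the rank of restricted tensors, see \cite{Ka}.

\begin{lemma}
\label{lem:resultant}
Let $G_1,\ldots,G_q$ be forms of degree at most $d$ in $\nu$ variables.
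\begin{enumerate}[(a)]
\item For fixed $\nu$ and fixed degrees, being a regular sequence is a
first-order condition on the coefficients of the $G_j$.
\item If the $G_j$ are a regular sequence, then there is a set $J$ of at
most $qd^q$ coordinates such that they remain a regular sequence on every
coordinate subspace whose coordinates include $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The common zero locus of the $G_j$ is a cone of codimension at most $q$.
Its codimension equals $q$ exactly when some $q$-dimensional linear
subspace meets it only at the origin. Let $\Lambda$ be a $\nu\times q$
matrix of indeterminates, and let $\rho(\Lambda)$ be the resultant of the
$q$ forms $G_j\circ\Lambda$ in $q$ variables. Then the $G_j$ are a regular
sequence if and only if $\rho$ is not the zero polynomial. This proves (a).

Let $e_j$ be the degree of $G_j$. The resultant has degree
$\prod_{i\neq j}e_i$ in the coefficients of $G_j\circ\Lambda$, and these
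coefficients have degree $e_j$ in $\Lambda$. So $\rho$ has degree at most
$qd^q$. Choose a monomial that occurs in $\rho$, and let $J$ be the set of
rows of $\Lambda$ that it involves. Then $\rho$ stays nonzero when any
collection of rows outside $J$ is set equal to zero. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regularize}]
Put $q(r)=r(m(r)+1)$, and apply Lemma \ref{lem:schmidt} with
$S(r)=\alpha(q(r),d)$. This gives $r_0$ and a system $g$ satisfying (a).
Lemma \ref{lem:euler} gives (b).

For (c), apply Lemma \ref{lem:resultant} to the $q(r)$ forms of Definition
\ref{defn:regular}. Let $I$ be the set of indices $i$ such that $J$
contains $X_i$ or some $U^{(l)}_i$, and let $g'$ be obtained from $g$ by
setting $X_i=0$ for $i\notin I$. If we set $X_i$ and all $U^{(l)}_i$ equal
to zero for $i\notin I$, then the forms $g_j$ and $D_lg_j$ become $g'_j$
and $D_lg'_j$, and they remain a regular sequence. So $g'$ is
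$m(r)$-regular. We may take $C$ to be the maximum of $q(r)d^{q(r)}$ over
$r\leq r_0$.
\end{proof}

\section{Smooth points on the fibers}
\label{sec:fibers}

Let $g=(g_1,\ldots,g_r)$ be a system of forms in $n$ variables. Working
over an algebraic closure, let $\Sigma(g)$ be the set of common zeros of
$g$ at which the Jacobian matrix has rank less than $r$. It is either empty
or a closed cone.

\begin{lemma}
\label{lem:singular}
If $g$ is $m$-regular and $\Sigma(g)$ is nonempty, then
$\dim\Sigma(g)\leq n-r-m$.
\end{lemma}

\begin{proof}
Let $T$ be the common zero locus of the forms in Definition
\ref{defn:regular}. It has dimension $(m+1)(n-r)$. A point of $T$ consists
of a zero $x$ of $g$ together with $m$ vectors in the kernel of the
Jacobian at $x$. When $x$ lies in $\Sigma(g)$, this kernel has dimension at
least $n-r+1$. Therefore
\[
\dim\Sigma(g)+m(n-r+1)\leq(m+1)(n-r),
\]
which is the stated inequality.
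\end{proof}

We now cut by a linear subspace that avoids the singular locus. This is a
familiar way of finding nonsingular $p$-adic zeros in applications of the
circle method.

\begin{proof}[Proof of Proposition \ref{prop:onto}]
Let $v=v(r,d)$ be the constant of Theorem \ref{thm:brauer}. For fixed $n$
and fixed degrees $e_1,\ldots,e_r$, the assertion is a first-order
statement about $k$, by Lemma \ref{lem:resultant}(a). So by (P3) we may
assume that $k=\Q_p$.

We first find a zero $x_0\in\Q_p^n$ of $g$ outside $\Sigma(g)$. If
$\Sigma(g)$ is empty, take $x_0=0$. Otherwise Lemma \ref{lem:singular}
shows that $\Sigma(g)$ is a cone of codimension at least $v+1$. Since
$\Q_p$ is infinite, some linear subspace of dimension $v+1$ defined over
$\Q_p$ meets $\Sigma(g)$ only at the origin. Theorem \ref{thm:brauer} gives
a nonzero zero $x_0$ of $g$ in this subspace.

By the $p$-adic implicit function theorem, there is a neighborhood $\Omega$
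of $0$ in $\Q_p^r$ each of whose points has a preimage where the Jacobian
has rank $r$. Given $y\in\Q_p^r$, choose $\lambda\neq0$ so small that
$(\lambda^{e_1}y_1,\ldots,\lambda^{e_r}y_r)$ lies in $\Omega$, and let $x'$
be such a preimage of this point. Then $x=x'/\lambda$ satisfies $g(x)=y$.
Scaling a point multiplies the rows of the Jacobian by nonzero constants,
so the rank at $x$ is also $r$.
\end{proof}

\section{Bounds for a fixed number of variables}
\label{sec:fixed}

The last step follows the compactness method that Robinson \cite{Rb} used
for sums of squares. Over a number field there is an extra difficulty. An
ultraproduct of number fields may have $p$-valuation rings that do not come
from $p$-valuation rings of the factors. Theorem \ref{thm:ADF} is what
controls them.

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
Suppose that no bound exists. Then for each $i\geq1$ there are a field
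$F_i$ and polynomials $H_i,A_i,B_i\in F_i[Y_1,\ldots,Y_r]$ of degree at
most $d$ such that:
\begin{itemize}
\item $H_i$ is irreducible and does not divide $B_i$;
\item $A_i/B_i$ lies in $R_p(F_i(H_i))$;
\item $A_i/B_i$ has no Kochen formula of size $i$ with arguments of degree
at most $i$.
\end{itemize}
Passing to a subsequence, we may assume either that every $F_i$ is a number
field or that every $F_i$ is $\Q_p$.

Fix a nonprincipal ultrafilter on the indices; ``almost all'' will refer to
it. Let $F^*$ be the ultraproduct of the $F_i$. Taking ultraproducts of
coefficients gives polynomials $H,A,B\in F^*[Y_1,\ldots,Y_r]$. For
polynomials of bounded degree in $r$ variables, irreducibility and
divisibility are first-order conditions on the coefficients. So $H$ is
irreducible and does not divide $B$.

We claim that $A/B$ does not lie in $R_p(F^*(H))$. If it did, it would have
a Kochen formula by Theorem \ref{thm:kochen}. Write each argument of the
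formula as a quotient of polynomials. After denominators are cleared, the
validity of the formula says that $H$ divides one polynomial and does not
divide finitely many others. This is a first-order condition on the
coefficients of $H$, $A$, $B$ and the arguments. By \L o\'s's theorem,
almost every $A_i/B_i$ would then have a Kochen formula with the same $P$
and $Q$ and the same bound on the degrees. This contradicts our choice of
the sequence, and the claim follows.

By Lemma \ref{lem:points}, there are a finite extension $E$ of $F^*$ and a
smooth zero $x\in E^r$ of $H$ such that $B(x)\neq0$ and the element
$c=A(x)/B(x)$ is not in $R_p(E)$. Applying \L o\'s's theorem to the minimal
polynomial of a primitive element, we see that $E$ is an ultraproduct of
finite extensions $E_i$ of $F_i$. Represent $x$ by points $x_i\in E_i^r$.
For almost all $i$, the point $x_i$ is a smooth zero of $H_i$ with
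$B_i(x_i)\neq0$. The elements $c_i=A_i(x_i)/B_i(x_i)$ represent $c$.

We next show that $c_i\notin R_p(E_i)$ for almost all $i$. Suppose first
that the $F_i$ are number fields. Since $c\notin R_p(E)$, the formula
$\phi_p(c)$ of Theorem \ref{thm:ADF} is false in $E$. So $\phi_p(c_i)$ is
false in almost every $E_i$. The $E_i$ are number fields, and therefore
$c_i\notin R_p(E_i)$.

Suppose instead that every $F_i$ is $\Q_p$. Then $F^*$ is $p$-adically
closed by (P3). Some $p$-valuation ring of $E$ omits $c$, so Lemma
\ref{lem:unique} shows that $E=F^*$ and that $c$ is not in the ultrapower
of $\Z_p$. Thus $E_i=\Q_p$ and $c_i\notin\Z_p$ for almost all $i$.

In both cases, Lemma \ref{lem:points} applied to the points $x_i$ shows
that $A_i/B_i$ is not in $R_p(F_i(H_i))$ for almost all $i$. This
contradiction proves the proposition.
\end{proof}

\end{document}
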